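# Infinite-time collapse in a Keller–Segel system with local sensing and algebraically decaying motility

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $n$-dimensional balls with $n\ge3$, this paper studies the no-flux problem for
$$u_t=\Delta(v^{-k}u),\qquad \tau v_t=\Delta v-v+u,\qquad \tau\ge0 .$$
All solutions are known to be global, and they are bounded if $k<\frac n{n-2}$. We answer the question whether any value of $k$ admits unbounded solutions. For each
$$k>\frac{n+2}{n-2}$$
and each prescribed mass, we find a radial solution whose entire mass collapses to a Dirac measure as $t\to\infty$, and we determine its growth rate. The collapse is asymptotically self-similar, and $\frac{n+2}{n-2}$ is the exact threshold for the existence of the corresponding profile. If $\tau=0$ and $k>\frac{2n}{n-2}$, all sufficiently concentrated radial data lead to unbounded solutions.

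## 1 Introduction

Cells which perceive only the local level of a signal, and not its gradient, may still aggregate if the signal slows them down. The basic model for this is
$$
\begin{cases}
u_t=\Delta(\gamma(v)u), & x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad \tau v(\cdot,0)=\tau v_0, & x\in\Omega,
\end{cases}\tag{1.1}
$$
where $\Omega\subset\mathbb R^n$ is bounded, $\tau\ge0$, and the motility satisfies
$$\gamma\in C^3((0,\infty)),\qquad \gamma>0,\qquad\gamma'\le0,\qquad \gamma(\xi)\to0\ \text{ as }\xi\to\infty. \tag{1.2}$$
The system goes back to Keller and Segel [13], and it underlies a model for stripe formation in bacterial colonies [5]. Under (1.2), singularities never form in finite time ([6], [7], [10], [11]). The main qualitative question is therefore whether solutions remain bounded.

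Two families of motilities have dominated the discussion. For $\gamma(\xi)=e^{-\xi}$, problem (1.1) shares the Lyapunov functional of the classical Keller–Segel system. This has led to unbounded solutions, above a critical mass when $n=2$ ([4], [6], [12]) and also when $n\ge3$ ([7]). For $\gamma(\xi)=\xi^{-k}$ no such functional is known. After first results in [20] and [1], all solutions were shown to be bounded if $n\ge3$ and
$$k<\frac n{n-2}$$
([10] for $\tau=0$; [8] and [11] for $\tau>0$). What happens for larger $k$ has remained open. To our knowledge, no unbounded solution has been found for any algebraically decaying motility.

Our approach starts from an idea of Tao and Winkler [18]. For a chemotaxis system with indirect signal production, they pass to cumulated densities in the manner of [9], obtain a parabolic problem with a comparison principle, and detect blow-up by explicit concentrating barriers, examined separately in an inner, an intermediate and an outer region. No energy is needed. The method has since been applied to two-species and flux-limited systems ([21], [22]). In (1.1), however, the signal enters the diffusion coefficient, and the cumulated problem is no longer cooperative. We give two ways of making comparison effective nevertheless.

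**Main results.** Throughout, $n\ge3$, $R>0$ and $\Omega=B_R(0)$. For $k\ge\frac n{n-2}$ we write
$$\kappa:=k(n-2),\qquad \beta:=\frac1{\kappa-2}.$$
Positive solutions of
$$V''+\frac{n-1}yV'=-HV^k,\qquad H'=\beta yV^kH,\qquad V'(0)=0,\qquad V=O(y^{2-n})\ \text{ as }y\to\infty \tag{1.3}$$
yield concentrating solutions $v=t^{(n-2)\beta}V(t^\beta|x|)$ of $u_t=\Delta(v^{-k}u)$, $-\Delta v=u$ in $\mathbb R^n$. Our main result states that this behavior occurs in (1.1).

**Theorem 1.1.** *Let $\tau\ge0$ and $\gamma(\xi)=\xi^{-k}$ with*
$$k>\frac{n+2}{n-2}. \tag{1.4}$$
*Then for each $M>0$ there exist positive radial $u_0,v_0\in W^{1,\infty}(\Omega)$ with $\int_\Omega u_0=M$ such that the global classical solution of (1.1) satisfies*
$$u(\cdot,t)\stackrel{*}{\rightharpoonup}M\delta_0\qquad\text{as }t\to\infty .$$
*With some $C>0$, for all $t\ge1$ we have*
$$\frac{t^{n\beta}}C\le\|u(\cdot,t)\|_{L^\infty(\Omega)}\le Ct^{n\beta},\qquad \frac{t^{(n-2)\beta}}C\le\|v(\cdot,t)\|_{L^\infty(\Omega)}\le Ct^{(n-2)\beta}.$$
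*Moreover, $t^{-(n-2)\beta}v(t^{-\beta}x,t)\to V_*(|x|)$ locally uniformly in $\mathbb R^n$, where $(V_*,H_*)$ is a positive solution of (1.3).*

For this type of collapse, condition (1.4) cannot be weakened.

**Proposition 1.2.** *Let $k\ge\frac n{n-2}$. Then (1.3) has a solution with $V>0$ and $H>0$ on $[0,\infty)$ if and only if (1.4) holds.*

Theorem 1.1 makes no claim about stability. For faster decay and $\tau=0$, an explicit subsolution shows that unboundedness occurs for a set of data with nonempty interior among the radial data of given mass. Here $\gamma$ need not be an exact power.

**Proposition 1.3.** *Let $\tau=0$, and assume (1.2) and*
$$-\frac{\xi\gamma'(\xi)}{\gamma(\xi)}\to k>\frac{2n}{n-2}\qquad\text{as }\xi\to\infty .$$
*Let $M>0$ and $\vartheta\in(\frac{2n}{k(n-2)},1)$. Then there is $r_0\in(0,R)$ such that $u$ and $v$ are unbounded whenever $u_0\in W^{1,\infty}(\Omega)$ is radial and positive in $\overline\Omega$, with $\int_\Omega u_0=M$ and*
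$$\int_{B_r(0)}u_0\ge\vartheta M\min\Big\{1,\Big(\frac r{r_0}\Big)^n\Big\}\qquad\text{for all }r\in(0,R). \tag{1.5}$$

The number $\frac{2n}{n-2}$ also appears in the blow-up theorem of Nagai and Senba [17] for logarithmic sensitivity. We do not decide whether all solutions are bounded when $\frac n{n-2}\le k\le\frac{n+2}{n-2}$.

Theorem 1.1 is proved in Section 3. Barriers for the cumulated density control its deviation from the profile up to finitely many modes, which are then removed by a choice of initial data. Such finite-dimensional reductions are familiar from semilinear heat equations ([3], [16]). In our setting no eigenvalue has to be located. Proposition 1.3 is proved in Section 4.

## 2 Global existence and cumulated densities

We first record the known existence theory.

**Lemma 2.1.** *Assume (1.2) and $\tau\ge0$, and let $u_0,v_0\in W^{1,\infty}(\Omega)$ be positive in $\overline\Omega$. Then (1.1) has a unique global classical solution. It is positive and continuous in $\overline\Omega\times[0,\infty)$, conserves $\int_\Omega u$, and is radial if the data are. For each $T>0$, $u\in C^0(\overline\Omega\times[0,T])$ depends continuously on the data.*

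*Proof.* Global existence is proved in [10] for $\tau=0$, and in [7] and [11] for $\tau>0$. The other statements belong to the underlying local theory (cf. [2]). ∎

From now on solutions are radial with mass $M$, and $m:=M/|\partial B_1(0)|$. We write $a\simeq b$ if $a/b$ lies between two positive constants. We set
$$U(r,t):=\int_0^{\min\{r,R\}}\rho^{n-1}u(\rho,t)\,d\rho,\qquad p(r,t):=\int_r^\infty\rho^{1-n}U(\rho,t)\,d\rho .$$
Following Fujie and Jiang [6], we also use $w:=(1-\Delta)^{-1}u$, with Neumann boundary conditions, and $z:=v-w$.

**Lemma 2.2.** *We have $U(0,t)=0$, $U(R,t)=m$ and, for $0<r<R$,*
$$U_t=r^{n-1}\big(\gamma(v)r^{1-n}U_r\big)_r, \tag{2.1}$$
$$w\simeq p,\qquad r^{n-1}w_r=\int_0^r\rho^{n-1}w\,d\rho-U, \tag{2.2}$$
*with constants depending only on $n$ and $R$. If $\tau=0$, then $z\equiv0$. If $\tau>0$ and $z(\cdot,t_0)=0$, then $z$ is continuous from $[t_0,\infty)$ into $C^1(\overline\Omega)$, and with $C=C(n,R,\tau)$,*
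$$\|z(\cdot,t)\|_{C^1(\overline\Omega)}\le C\sup_{t'\in[t_0,t]}\|(\gamma(v)u)(\cdot,t')\|_{L^\infty(\Omega)}. \tag{2.3}$$

*Proof.* The two identities follow by integration over $B_r(0)$. With respect to $\rho^{n-1}d\rho$, the radial Green function of $1-\Delta$ is $I(\min\{r,\rho\})K(\max\{r,\rho\})$. Here $I\simeq1$ is the regular solution of the homogeneous equation, and $K\simeq r^{2-n}$ is a solution with $K'(R)=0$. Since the kernel of $u\mapsto p$ is $\frac1{n-2}\max\{r,\rho\}^{2-n}$, we get $w\simeq p$.

Let $h:=\gamma(v)u$ and $\mathcal A:=1-\Delta$. Then $w_t=\mathcal A^{-1}h-h$, and hence for $\tau>0$,
$$z(t)=\int_{t_0}^te^{-(t-t')\mathcal A/\tau}\,(h-\mathcal A^{-1}h)(t')\,dt' .$$
The claims on $z$ follow from $\|\mathcal A^{-1}h\|_{L^\infty}\le\|h\|_{L^\infty}$ and the standard estimate $\|e^{-\sigma\mathcal A}\varphi\|_{C^1}\le C(1+\sigma^{-1/2})e^{-\sigma}\|\varphi\|_{L^\infty}$. ∎

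## 3 Collapse. Proof of Theorem 1.1

### 3.1 The profile. Proof of Proposition 1.2

For $b>0$, consider positive solutions of
$$V''+\frac{n-1}yV'=-HV^k,\qquad H'=byV^kH,\qquad V'(0)=0 . \tag{3.1}$$
Then $V'<0$ for $y>0$. We introduce $Q:=(n-2)V+yV'$ and the Pohozaev function
$$P:=y^n\Big(\frac{V'^2}2+\frac{HV^{k+1}}{k+1}\Big)+\frac{n-2}2y^{n-1}VV' .$$
Differentiation gives $Q'=-yHV^k$, $(y^{n-2}V)'=y^{n-3}Q$ and
$$P'=y^{n-1}HV^{k+1}\Big(\frac{by^2V^k}{k+1}-\delta\Big),\qquad \delta:=\frac{n-2}2-\frac n{k+1}. \tag{3.2}$$
Note that $\delta>0$ is equivalent to (1.4). If $V>0$ on all of $[0,\infty)$, then $Q>0$. Otherwise the strictly decreasing function $Q$ would force $y^{n-2}V\to-\infty$.

**Lemma 3.1.** *Assume (1.4), and let $m>0$. Then (1.3) has a positive solution $(V_*,H_*)$ such that $H_*$ is bounded and*
$$Z_*(y):=-y^{n-1}V_*'(y)=\int_0^y\rho^{n-1}H_*V_*^k\,d\rho$$
*satisfies $0<m-Z_*\le Cy^{n-\kappa}$. Moreover, $V_*=\int_y^\infty\rho^{1-n}Z_*\,d\rho\simeq(1+y)^{2-n}$.*

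*Proof.* We solve (3.1) with $V(0)=H(0)=1$, reading $V^k$ as $V_+^k$. Let $\mathcal B$ be the set of $b>0$ for which $V$ has a zero. At a first zero we have $V'<0$ and $P>0$. In particular, $\mathcal B$ is open.

As long as $V>0$, we have $1\le H\le e^{by^2/2}$ and $H=1+b(n-2-Q)$. Also $-V'\ge yV^k/n$, which upon integration gives
$$y^2V^{k-1}\le c_1:=\frac{2n}{k-1}. \tag{3.3}$$
If $bc_1<(k+1)\delta$, then (3.2) and (3.3) show that $P<0$, so that $b\notin\mathcal B$.

Next, suppose that $b\ge1$ and $b\notin\mathcal B$. Then $Q>0$, and thus $H\le(n-1)b$. By (3.3) there is $y_1$ with $V(y_1)=\frac12$. Since $V=y^{2-n}\int_0^y\rho^{n-3}Q\,d\rho$, we obtain
$$\frac12=\frac{y_1^{2-n}}b\int_0^{y_1}\rho^{n-3}(H-1)\,d\rho\le\frac1{by_1}\int_0^{y_1}H\,d\rho . \tag{3.4}$$
On $(0,y_1)$ we have $H'\ge2^{-k}byH$, whence
$$H(\rho)\le(n-1)b\exp\big(-2^{-k-1}by_1(y_1-\rho)\big).$$
So (3.4) yields $by_1^2\le2^{k+2}(n-1)$. Therefore $H\le c_2$ on $(0,y_1)$, with $c_2$ independent of $b$, and (3.4) gives $b\le2c_2$. Hence $\mathcal B\neq\emptyset$, and $b_*:=\inf\mathcal B$ is positive and does not belong to $\mathcal B$.

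Now let $b=b_*$, and fix $y_2$ with $b_*c_1V(y_2)\le\frac12(k+1)\delta$. Suppose that $P(y_3)<0$ for some $y_3\ge y_2$. For all $b$ near $b_*$, we would then have $V>0$ on $[0,y_3]$, $P(y_3)<0$ and $bc_1V(y_3)<(k+1)\delta$. By (3.2) and (3.3), $P$ would remain negative and $V$ would have no zero. This contradicts the definition of $b_*$.

Thus $P\ge0$ and $P'\le-\frac\delta2y^{n-1}V^{k+1}$ on $[y_2,\infty)$. It follows that $\int_0^\infty y^{n-1}V^{k+1}dy<\infty$. By monotonicity, $V\le Cy^{-a}$ with $a=\frac n{k+1}$, and $a>\frac2{k-1}$ by (1.4).

Since $H$ is bounded, any such bound with $ak<n$ improves, by two integrations of (3.1), to one with exponent $ak-2$. This step multiplies $a-\frac2{k-1}$ by $k$. After finitely many steps, lowering $a$ slightly if $ak=n$, we reach $ak>n$. Hence $-y^{n-1}V'$ increases to some finite $m_0>0$. This implies $V\simeq(1+y)^{2-n}$ and $m_0+y^{n-1}V'\le Cy^{n-\kappa}$.

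Finally, put $V_*(y):=AV(\lambda y)$ and $H_*(y):=A^{1-k}\lambda^2H(\lambda y)$. We choose $A,\lambda>0$ such that $b_*\lambda^2A^{-k}=\beta$ and $A\lambda^{2-n}m_0=m$, which is possible because $\kappa\ne2$. ∎

*Proof of Proposition 1.2.* Sufficiency is contained in Lemma 3.1. Suppose that $\delta\le0$ and that (1.3) has a positive solution. Then $H$ is bounded because $\int_0^\infty yV^kdy<\infty$, and $|V'|\le(n-2)V/y$ because $Q>0$. Hence $P(y)\to0$ as $y\to\infty$. This is impossible, since $P(0)=0$ and $P'>0$. ∎

### 3.2 A Dirichlet problem for the rescaled cumulated density

For the rest of Section 3 we assume (1.4), that is, $\kappa>n+2$. We prescribe the data at a large time $t_0=e^{s_0}$, and for $t=e^s\ge t_0$ we put
$$\ell:=t^{-\beta},\qquad Y:=\frac R\ell,\qquad Z(y,s):=U(\ell y,t),\qquad V(y,s):=\ell^{n-2}v(\ell y,t).$$
We always assume that $\ell\le1$ and $Y\ge2$. Unless stated otherwise, constants are independent of $s_0$ and of the data.

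Since $\ell^{\kappa-2}=1/t$, equation (2.1) becomes $\mathcal P_VZ=0$ for $0<y<Y$, where
$$\mathcal P_V\psi:=\psi_s+\beta y\psi_y-y^{n-1}\big(V^{-k}y^{1-n}\psi_y\big)_y .$$
By (1.3), $\beta yZ_*'=y^{n-1}H_*'$. Therefore the deviation $D:=Z-Z_*$ satisfies
$$\mathcal P_VD=F:=y^{n-1}(H_*\Theta)_y\quad\text{for }0<y<Y,\qquad \Theta:=\Big(\frac{V_*}V\Big)^k-1 . \tag{3.5}$$
For $y\ge Y$ we have $D=m-Z_*$.

We shall use the weights
$$\omega_0:=\min\{y^{n-1},y^{-1}\},\qquad\omega_1:=\min\{y^{n-\frac12},y^{-\frac32}\},\qquad f:=y^{n-1}(1+y)^{-\frac12}.$$
Let $\|\varphi\|:=\sup_{y>0}|\varphi|/\omega_0$. Let $X$ be the Banach space, under this norm, of all $\varphi\in C^0((0,\infty))$ with $\varphi/\omega_0\to0$ as $y\to0$ and as $y\to\infty$. The map $s\mapsto D(s)$ is continuous into $X$, and
$$0\le D\le C\ell^{1/2}\omega_1\qquad\text{for }y\ge Y. \tag{3.6}$$
The operator $N[\varphi](y):=\int_y^\infty\rho^{1-n}\varphi\,d\rho$ satisfies
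$$|N[\varphi]|+(1+y)|N[\varphi]'|\le C\|\varphi\|(1+y)^{1-n}. \tag{3.7}$$
We call the data *prepared* if $z(\cdot,t_0)=0$ and $\frac12Z_*'\le Z_y(\cdot,s_0)\le2Z_*'$ on $(0,Y(s_0))$.

### 3.3 Control of the signal

As long as $D$ is small, the signal is close to the Newtonian potential of $u$. This is the only place where $\tau$ matters.

**Lemma 3.2.** *There exist $\varepsilon_0>0$, $s_*$ and $C>0$ with the following property. If $s_0\ge s_*$, the data are prepared, and $\|D\|\le\varepsilon_0$ on $[s_0,s_1]$, then for $s\in[s_0,s_1]$ and $0\le y\le Y$ the function $E:=V-V_*-N[D]$ satisfies*
$$V\simeq(1+y)^{2-n},\qquad |E|+(1+y)|E_y|\le C\ell(1+y)^{3-n}, \tag{3.8}$$
*and*
$$u(\ell y,t)\le C\ell^{-n}(1+y)^{-n-1}. \tag{3.9}$$

*Proof.* By (2.2) we have $w\ge c_1$ with some $c_1>0$. We fix $\varepsilon_0\le c_1/2$ so small that $\|D\|\le\varepsilon_0$ implies $|N[D]|\le\frac12V_*$. We first work on an interval $[t_0,t_1]$ with $t_1\le e^{s_1}$ on which, in addition, $\|z\|_{C^1}\le\varepsilon_0$.

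Since $\ell^{n-2}p(\ell y,t)=V_*+N[D]$, we have $v\simeq w\simeq p\simeq(r+\ell)^{2-n}$. By (2.2),
$$0\le(w-p)_r=r^{1-n}\int_0^r\rho^{n-1}w\,d\rho\le C(r+\ell)^{3-n}.$$
Also $|(w-p)(R)|\le C$ and $1\le C(r+\ell)^{3-n}$. Hence
$$|v-p|+(r+\ell)|(v-p)_r|\le C(r+\ell)^{3-n},$$
and (3.8) follows. In particular, $a:=v^{-k}$ satisfies $a\simeq(r+\ell)^\kappa$ and $|\nabla a|\le C(r+\ell)^{\kappa-1}$.

To prove (3.9), fix $x_0\in\overline\Omega$ and $t\in[t_0,t_1]$, and let
$$\rho:=|x_0|+\ell(t),\qquad G:=\Omega\cap B_{\rho/4}(x_0),\qquad \mathcal I:=[t-\tfrac12\rho^{2-\kappa},t]\cap[t_0,\infty).$$
As $\rho^{2-\kappa}\le t$, we have $\ell(t')\simeq\ell(t)$ and $|x|+\ell(t')\simeq\rho$ on $G\times\mathcal I$. We rescale space by $\rho$ and time by $\rho^{2-\kappa}$. Then $u_t=\nabla\cdot(a\nabla u+u\nabla a)$ becomes uniformly parabolic with bounded coefficients, and the flux vanishes on the boundary of a ball of radius $R/\rho\ge R/(R+1)$. The local boundedness estimate of De Giorgi and Moser ([14, Ch. III], [15, Ch. VI]), valid up to such a boundary and up to the initial time, gives
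$$u(x_0,t)\le C\rho^{-n}\sup_{t'\in\mathcal I}\int_Gu(\cdot,t')+C\sup_Gu(\cdot,t_0),$$
where the last term is present only if $t_0\in\mathcal I$.

For prepared data, that term is at most $C\ell\rho^{-n-1}$. Moreover, $\int_Gu\le C\ell/\rho$. If $|x_0|\le\ell(t)$, this follows from mass conservation. Otherwise $G$ lies outside $B_{\rho/4}(0)$, and we use that $m-Z\le C/y$. This proves (3.9).

It follows that $v^{-k}u\le C\ell(r+\ell)^{\kappa-n-1}\le C\ell$. By (2.3), $\|z\|_{C^1}\le C\ell(t_0)\le\varepsilon_0/2$ on $[t_0,t_1]$ if $s_*$ is large. By continuity, the additional assumption on $z$ therefore holds up to time $e^{s_1}$. ∎

This yields the following information on the coefficients and the source in (3.5).

**Lemma 3.3.** *In the situation of Lemma 3.2, there is $C_0>0$ such that*
$$(1+y)|V_y|\le C_0V,\qquad\Big|\frac{yV_y}V+n-2\Big|\le C_0\Big(\frac1y+\ell y\Big)\quad\text{for }y\ge1, \tag{3.10}$$
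$$|F|\le C_0\big(\|D\|+\ell^{1/2}\big)f . \tag{3.11}$$
*The inequalities (3.10) also hold for $V=V_*$ and $\ell=0$.*

*Proof.* Lemma 3.1 gives $(1+y)|V_*'|\le CV_*$, as well as $yV_*'+(n-2)V_*=O(y^{2-\kappa})$ for $y\ge1$. Together with (3.7), (3.8) and $\ell(1+y)\le R+1$, this implies (3.10) and
$$|\Theta|+(1+y)|\Theta_y|\le C\big(\|D\|+\ell(1+y)\big)\le C\big(\|D\|+\ell^{1/2}\big)(1+y)^{1/2}.$$
Since $H_*+(1+y)H_*'\le C$, we obtain (3.11). ∎

### 3.4 Supersolutions: inner, intermediate and outer regions

The next lemma is the core of the argument. It covers two cases at once: the situation of Lemma 3.2, and the limit case $(\ell,Y,V)=(0,\infty,V_*)$. The second estimate in it expresses a gain of decay at both ends of the $y$-axis.

**Lemma 3.4.** *There is $C>0$, and for each $\eta>0$ there are $\Lambda>0$ and $C_\eta>0$, such that the following holds in both cases. Let $s_1<s_2\le s_1+1$ and $\sigma:=s-s_1$. Let $\varphi$ be a continuous weak solution of $\mathcal P_V\varphi=\mathcal G$ for $0<y<Y$ and $s_1\le s\le s_2$, with $\varphi/\omega_0$ bounded. Suppose that*
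$$|\varphi(\cdot,s_1)|\le B_0\omega_0,\qquad|\mathcal G|\le Be^{\Lambda\sigma}f,$$
*and, if $Y<\infty$, that $|\varphi|\le B_0\omega_1$ at $y=Y$. Then*
$$|\varphi|\le(CB_0+\eta B)e^{\Lambda\sigma}\omega_0, \tag{3.12}$$
$$|\varphi|\le C_\eta(B_0+B)\sigma^{-1/4}\omega_1 . \tag{3.13}$$

*Proof.* **Inner region.** For $a\in\{n-1,n-\frac12\}$ and all small $y$, (3.10) gives
$$\mathcal P_Vy^a=\beta ay^a+aV^{-k}\Big(n-a+k\frac{yV_y}V\Big)y^{a-2}\ge cy^{a-2}.$$

**Outer region.** For $\mu\in\{1,\frac32\}$ and $A:=kC_0$, let
$$\psi_\mu(y,s):=\int_y^{2Y}\rho^{-\mu-1}e^{A\ell\rho}\,d\rho .$$
Then $\psi_\mu\simeq y^{-\mu}$ for $y\le Y$, and $\partial_s\psi_\mu+\beta y\partial_y\psi_\mu=-\beta\mu\psi_\mu$. Hence
$$\mathcal P_V\psi_\mu=-\beta\mu\psi_\mu+V^{-k}y^{-\mu-2}e^{A\ell y}\Big(-\mu-n+A\ell y-k\frac{yV_y}V\Big).$$
By (3.10), the bracket is at least $\kappa-n-\mu-kC_0/y$. Since $\kappa-n-\mu>\frac12$, we find that $\mathcal P_V\psi_\mu\ge cy^{\kappa-2-\mu}$ for all large $y\le Y$.

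**Intermediate region.** Let $\zeta$ be a smooth cut-off function with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $i\in\{0,1\}$ put
$$\overline\omega_i:=\zeta\,y^{n-1+\frac i2}+(1-\zeta)\psi_{1+\frac i2}.$$
Then $\overline\omega_i\simeq\omega_i$, and $\mathcal P_V\overline\omega_i$ is bounded on compact subsets of $(0,\infty)$. Altogether, for $0<y<Y$,
$$\mathcal P_V\overline\omega_i\ge(c_1g-c_2)\,\omega_i,\qquad g:=y^{-2}+y^{\kappa-2}. \tag{3.14}$$

Comparison with such functions is legitimate. Indeed, constants solve the homogeneous equation and $\varphi\to0$ uniformly as $y\to0$ and $y\to\infty$. After adding an arbitrary $\varepsilon>0$ to a supersolution, we can thus apply the weak maximum principle in a bounded region away from $y=0$.

Fix $c_3$ with $\omega_0/c_3\le\overline\omega_0\le c_3\omega_0$. The quotient $f/(g\omega_0)$ tends to zero as $y\to0$ and as $y\to\infty$. By (3.14), we can therefore choose $\Lambda$ such that
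$$\mathcal P_V\overline\omega_0+\Lambda\overline\omega_0\ge\frac{c_3}\eta f .$$
Comparing $\pm\varphi$ with $(c_3B_0+\eta B/c_3)e^{\Lambda\sigma}\overline\omega_0$ yields (3.12).

For (3.13), note that $f\le Cg\omega_1$ because $\kappa>n+2$. By (3.14), there is $c_4$ such that
$$\mathcal P_V\big(\sigma^{-1/4}\overline\omega_1\big)\ge\frac{c_1}2g\omega_1\ge cf\qquad\text{where }\sigma g\ge c_4 .$$
Where $\sigma g\le c_4$, we have $\sigma^{-1/4}\ge c\max\{y,1/y\}^{1/2}$ and hence $\sigma^{-1/4}\omega_1\ge c\,\omega_0$. There (3.13) follows from (3.12). In the remaining region it follows by comparison with a large multiple of $(B_0+B)\sigma^{-1/4}\overline\omega_1$. ∎

Applied to (3.5), this controls $D$ over time steps of unit length.

**Lemma 3.5.** *There exist $\varepsilon_1>0$ and $C>0$ such that if, in the situation of Lemma 3.2,*
$$\Xi:=\|D(s_1)\|+\ell(s_1)^{1/2}\le\varepsilon_1,$$
*then $\|D\|\le C\Xi<\varepsilon_0$ on $[s_1,s_1+1]$, and $|D(\cdot,s_1+1)|\le C\Xi\,\omega_1$.*

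*Proof.* Take $\Lambda$ from Lemma 3.4 for $\eta:=1/(2C_0)$. Consider any interval $[s_1,s_2]\subset[s_1,s_1+1]$ on which $\|D\|\le\varepsilon_0$, and let $S$ be the supremum of $e^{-\Lambda\sigma}\|D\|$ over it. By (3.6) and (3.11), Lemma 3.4 applies with $B_0=C\Xi$ and $B=C_0(S+\Xi)$. So (3.12) and (3.6) give $S\le C\Xi+\frac12S$. If $\varepsilon_1$ is small, a continuity argument shows that $s_2=s_1+1$ is admissible. The last claim follows from (3.13) and (3.6). ∎

### 3.5 The linearized evolution

We shall use the following standard fact ([14, Ch. III]). On compact subsets of $(0,\infty)$, the operators $\mathcal P_V$ are uniformly parabolic with bounded coefficients. Hence locally bounded families of solutions with locally bounded right-hand sides are locally bounded in $L^2(H^1)$ and locally equicontinuous after the initial time. They are equicontinuous up to that time if their initial values are locally equicontinuous.

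The linearization of (3.5) is
$$\mathcal P_{V_*}\varphi=\mathcal F\varphi:=-ky^{n-1}\Big(\frac{H_*N[\varphi]}{V_*}\Big)_y\qquad\text{in }(0,\infty)\times(0,1). \tag{3.15}$$

**Lemma 3.6.** *For each $x\in X$, (3.15) has exactly one continuous weak solution with $\varphi(\cdot,0)=x$ and $\varphi/\omega_0$ bounded. The linear operator $L:x\mapsto\varphi(\cdot,1)$ is compact on $X$.*

*Proof.* First let $\mathcal G$ be continuous with $\mathcal G/f$ bounded. Solve $\mathcal P_{V_*}\varphi=\mathcal G$ on $(\frac1j,j)\times(0,1)$, with initial and boundary values given by $x$. The barrier used for (3.12) bounds these solutions by $C\omega_0$, so that a subsequence converges to a solution on $(0,\infty)\times(0,1)$. By (3.12), this solution is unique.

By (3.7), $|\mathcal F\varphi|\le c_1\|\varphi\|f$. For $\eta=1/(2c_1)$, (3.12) shows that solving with $\mathcal G=\mathcal F\varphi$ defines a contraction with respect to $\sup_\sigma e^{-\Lambda\sigma}\|\varphi(\sigma)\|$. This gives existence, uniqueness and $\|\varphi(\sigma)\|\le C\|x\|$.

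By (3.13), $|Lx|\le C\|x\|\omega_1$. Since $\omega_1/\omega_0\to0$ at both ends, compactness follows from local equicontinuity. ∎

The spectrum of $L$ is countable. We can therefore fix $\nu\in(0,\beta/2)$ such that $T:=e^\nu L$ has no spectrum on the unit circle. Then $X=X^+\oplus X^-$ with $T$-invariant subspaces, $\dim X^+<\infty$, and corresponding projections $\Pi^\pm$. Moreover, there are $q\in(0,1)$ and an equivalent norm with $|x|_X=\max\{|\Pi^+x|_X,|\Pi^-x|_X\}$ such that
$$|T^{-1}x|_X\le q|x|_X\ \text{ on }X^+,\qquad|Tx|_X\le q|x|_X\ \text{ on }X^- .$$
Since $C_0^\infty((0,\infty))$ is dense in $X$, we can choose a linear map $J:X^+\to C_0^\infty((0,\infty))$ with
$$\Pi^+Ja=a,\qquad|\Pi^-Ja|_X\le\tfrac12|a|_X .$$

For $a\in X^+$ with $|a|_X\le\frac12$ and $Y_0:=Y(s_0)$, we define initial data by $z(\cdot,t_0)=0$ and
$$Z(y,s_0):=\frac m{Z_*(Y_0)}Z_*(y)+e^{-\nu s_0}(Ja)(y),\qquad0\le y\le Y_0 .$$
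For large $s_0$ these data are positive, Lipschitz continuous and prepared, and they have mass $M$. Put
$$x_j(a):=e^{\nu(s_0+j)}D(s_0+j),\qquad j\ge0 .$$
By Lemma 2.1, each $x_j$ is continuous from this ball into $X$. We have $x_0(a)=Ja+d$, where $d$ is independent of $a$ and
$$\|d\|\le Ce^{\nu s_0}Y_0^{n+1-\kappa}\to0\qquad\text{as }s_0\to\infty .$$

As long as this sequence stays bounded, it almost follows the iteration of $T$.

**Lemma 3.7.** *Let $\eta>0$. Then for all sufficiently large $s_0$, all $a$ as above and all $j\ge0$, the inequalities $|x_i(a)|_X\le1$ for $0\le i\le j$ imply that*
$$\|D(s)\|\le Ce^{-\nu s}\ \text{ on }[s_0,s_0+j+1]\qquad\text{and}\qquad|x_{j+1}(a)-Tx_j(a)|_X\le\eta .$$

*Proof.* Since $\ell^{1/2}\le e^{-\nu s}$, repeated use of Lemma 3.5 gives the first claim, as well as
$$|x_i(a)|\le C\omega_1\ \text{ pointwise}\qquad\text{for }1\le i\le j+1. \tag{3.16}$$

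Suppose that the second claim fails along a sequence of triples $(s_0,a,j)$ with $s_0\to\infty$. Write $\bar s:=s_0+j$ and
$$\varphi(y,\sigma):=e^{\nu\bar s}D(y,\bar s+\sigma),\qquad0\le\sigma\le1 .$$
The initial values $x_j(a)$ form a relatively compact sequence in $X$. For $j=0$ this is clear from $x_0=Ja+d$. For $j\ge1$ it follows from (3.16) and interior regularity on the preceding time interval. Along a subsequence, we may thus assume that $x_j(a)\to x$ in $X$.

We have $|\varphi|\le C\omega_0$, and $|\mathcal P_V\varphi|\le Cf$ by (3.11). Along a further subsequence, $\varphi\to\varphi_\infty$ locally uniformly in $(0,\infty)\times[0,1]$ and weakly in $L^2_{\rm loc}(H^1_{\rm loc})$. By (3.7) and (3.8), $V\to V_*$ locally uniformly. Since $e^{\nu\bar s}\ell\to0$, also
$$e^{\nu\bar s}\Theta=-k\frac{N[\varphi]}{V_*}+o(1)\to-k\frac{N[\varphi_\infty]}{V_*}$$
locally uniformly, by dominated convergence.

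Passing to the limit in the weak form of (3.5), divided by $y^{n-1}$, we see that $\varphi_\infty$ solves (3.15) with initial value $x$. Hence $x_{j+1}(a)=e^\nu\varphi(\cdot,1)\to Tx$ locally uniformly, and by (3.16) also in $X$. Since $Tx_j(a)\to Tx$ as well, this is a contradiction. ∎

### 3.6 Conclusion. Proof of Theorem 1.1

It remains to select $a$.

*Proof of Theorem 1.1.* Let $\eta:=\frac{1-q}4$, and fix $s_0$ so large that Lemma 3.7 applies and $|d|_X\le\eta$. Take a continuous function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac34]$ and $\chi=0$ on $[1,\infty)$. Define
$$e_j(a):=\big(x_{j+1}(a)-Tx_j(a)\big)\prod_{i=0}^j\chi\big(|x_i(a)|_X\big).$$
These functions are continuous, and $|e_j|_X\le\eta$ by Lemma 3.7. Therefore
$$a\mapsto-\Pi^+d-\sum_{j=0}^\infty T^{-j-1}\Pi^+e_j(a)$$
maps the finite-dimensional ball $\{a\in X^+:|a|_X\le\frac12\}$ continuously into itself. By Brouwer's theorem it has a fixed point $a$.

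For this $a$, define $\tilde x_0:=x_0(a)$ and $\tilde x_{j+1}:=T\tilde x_j+e_j(a)$. The fixed point equation gives
$$\Pi^+\tilde x_j=-\sum_{i\ge j}T^{j-i-1}\Pi^+e_i(a),$$
so that $|\Pi^+\tilde x_j|_X\le\frac14$. Furthermore,
$$|\Pi^-\tilde x_j|_X\le|\Pi^-x_0(a)|_X+\frac\eta{1-q}\le\frac34 .$$
If $\tilde x_i=x_i(a)$ for all $i\le j$, then the product in $e_j(a)$ equals $1$, and so $\tilde x_{j+1}=x_{j+1}(a)$. By induction, $|x_j(a)|_X\le\frac34$ for all $j$. Lemma 3.7 now yields
$$\|D(s)\|\le Ce^{-\nu s}\qquad\text{for all }s\ge s_0 ,$$
and Lemma 3.2 applies for all times.

In particular, $U(r,t)=Z(r/\ell,s)\to m$ for each $r>0$, which means that $u(\cdot,t)\stackrel*\rightharpoonup M\delta_0$. The bounds for $v$ and the convergence $V\to V_*$ follow from (3.7) and (3.8). The upper bound for $u$ is contained in (3.9), and the lower bound follows from $\|u\|_{L^\infty}\ge n\ell^{-n}Z(1,s)$. Shifting the initial time from $t_0$ to $0$ affects none of these statements. ∎

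## 4 Unboundedness for concentrated data. Proof of Proposition 1.3

In this section $\tau=0$, so that $v=w$. With $\chi(\xi):=-\xi\gamma'(\xi)/\gamma(\xi)$, equation (2.1) reads
$$U_t=\frac{\gamma(v)}r\Big\{rU_{rr}-(n-1)U_r-\chi(v)\frac{rv_r}vU_r\Big\}. \tag{4.1}$$
We fix $k'<k$ and $\alpha>n$ such that $k'(n-2)\vartheta\ge2\alpha$. Mass conservation allows us to estimate the nonlocal drift from below by a local expression.

**Lemma 4.1.** *There exist $r_1\in(0,R)$ and $A>0$, independent of $u_0$, such that whenever $U(r_1,t)\ge\frac12\vartheta m$, we have*
$$-\chi(v)\frac{rv_r}v\ge k'(n-2)\frac Um-Ar\qquad\text{for all }r\in(0,R].$$

*Proof.* By (2.2), $W:=-r^{n-1}v_r\le U$, and
$$U-W=\int_0^r\rho^{n-1}v\,d\rho=\frac{r^nv}n+\frac1n\int_0^r\rho W\,d\rho\le\frac{r^nv}n+\frac{r^2U}{2n}.$$
Also by (2.2), $v\ge c\,r^{2-n}U$ and
$$v\le v(R,t)+\frac m{n-2}r^{2-n}\le\frac m{n-2}r^{2-n}(1+Cr).$$
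Consequently,
$$-\frac{rv_r}v=\frac{r^{2-n}W}v\ge\frac{r^{2-n}U}v-Cr^2\ge(n-2)\frac Um-c_1r .$$
Since $v$ has a positive lower bound depending only on $n$, $R$ and $m$, we have $0\le\chi(v)\le c_2$.

For $r\le r_1$, (2.2) gives $v\ge c\,r_1^{2-n}U(r_1,t)$. So if $r_1$ is small, our hypothesis implies $\chi(v)\ge k'$ on $(0,r_1]$. The claim thus holds with $A:=c_1c_2+k'(n-2)/r_1$. ∎

We can now compare $U$ with a subsolution that concentrates at the origin.

*Proof of Proposition 1.3.* Let
$$\phi(r):=\int_r^{2R}\rho^{-\alpha-1}e^{A\rho}\,d\rho,\qquad\theta(r,t):=\frac1{1+\lambda(t)\phi(r)},\qquad\underline U:=\vartheta m\,\theta,$$
where $\lambda(t):=\lambda_0e^{-\varepsilon t}$. On $(0,R]$ we have $\phi\simeq r^{-\alpha}$ and $r|\phi'|/\phi\ge\alpha-Cr$. Moreover,
$$(1-\theta)r\le r\min\{1,C\lambda r^{-\alpha}\}\le C\lambda_0^{1/\alpha}.$$
Since $\theta_r=\lambda|\phi'|\theta^2$ and $\lambda\phi\theta=1-\theta$, it follows that
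$$\frac{r\underline U_{rr}}{\underline U_r}=-\alpha-1+Ar+2(1-\theta)\frac{r|\phi'|}\phi\ge-\alpha-1+Ar+2\alpha(1-\theta)-c_1\lambda_0^{1/\alpha}, \tag{4.2}$$
$$\underline U_t=\varepsilon\frac\phi{|\phi'|}\underline U_r\le c_2\varepsilon\frac{\underline U_r}r . \tag{4.3}$$
We fix $\lambda_0>0$ such that $c_1\lambda_0^{1/\alpha}\le\frac{\alpha-n}2$ and $\lambda_0\phi(r_1)\le1$. We then choose $r_0$ so small that $\lambda_0\phi(r)\ge(r_0/r)^n$ for $r\le r_0$. By (1.5), $U(\cdot,0)>\underline U(\cdot,0)$ on $(0,R]$.

Suppose that $v\le K$ in $\Omega\times(0,\infty)$, and take $\varepsilon>0$ with $c_2\varepsilon<\frac{\alpha-n}2\gamma(K)$. On bounded time intervals we have $U\ge cr^n$ and $\underline U\le Cr^\alpha$, while $U(R,t)=m>\underline U(R,t)$. If the inequality $U>\underline U$ ever failed, there would thus be a first time $t>0$ and some $r\in(0,R)$ at which
$$U=\underline U,\qquad U_r=\underline U_r,\qquad U_{rr}\ge\underline U_{rr},\qquad U_t\le\underline U_t .$$
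At this time $U(r_1,t)\ge\underline U(r_1,t)\ge\frac12\vartheta m$. Hence (4.1), (4.2) and Lemma 4.1 give
$$U_t\ge\gamma(v)\frac{\underline U_r}r\Big\{-\alpha-n+2\alpha(1-\theta)+k'(n-2)\vartheta\,\theta-\frac{\alpha-n}2\Big\}\ge\frac{\alpha-n}2\gamma(K)\frac{\underline U_r}r .$$
By (4.3) and our choice of $\varepsilon$, this contradicts $U_t\le\underline U_t$.

Therefore $\liminf_{t\to\infty}U(r,t)\ge\vartheta m$ for every $r\in(0,R)$. Since $v\ge c\,r^{2-n}U$, this is incompatible with $v\le K$ when $r$ is small. So $v$ is unbounded, and so is $u$, because $\|v(\cdot,t)\|_{L^\infty(\Omega)}\le\|u(\cdot,t)\|_{L^\infty(\Omega)}$. ∎

## References

[1] J. Ahn, C. Yoon: Global well-posedness and stability of constant equilibria in parabolic–elliptic chemotaxis systems without gradient sensing. *Nonlinearity* 32 (2019).

[2] H. Amann: Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. *Teubner-Texte Math.* 133 (1993).

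[3] J. Bricmont, A. Kupiainen: Universality in blow-up for nonlinear heat equations. *Nonlinearity* 7 (1994).

[4] M. Burger, Ph. Laurençot, A. Trescases: Delayed blow-up for chemotaxis models with local sensing. *J. London Math. Soc.* 103 (2021).

[5] X. Fu et al.: Stripe formation in bacterial systems with density-suppressed motility. *Phys. Rev. Lett.* 108 (2012).

[6] K. Fujie, J. Jiang: Global existence for a kinetic model of pattern formation with density-suppressed motilities. *J. Differential Equations* 269 (2020).

[7] K. Fujie, T. Senba: Global existence and infinite time blow-up of classical solutions to chemotaxis systems of local sensing in higher dimensions. *Nonlinear Anal.* 222 (2022).

[8] K. Fujie, T. Senba: Global boundedness of solutions to a parabolic–parabolic chemotaxis system with local sensing in higher dimensions. *Nonlinearity* 35 (2022).

[9] W. Jäger, S. Luckhaus: On explosions of solutions to a system of partial differential equations modelling chemotaxis. *Trans. Amer. Math. Soc.* 329 (1992).

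[10] J. Jiang, Ph.ur Laurençot: Global existence and uniform boundedness in a chemotaxis model with signal-dependent motility. *J. Differential Equations* 299 (2021).

[11] J. Jiang, Ph. Laurençot, Y. Zhang: Global existence, uniform boundedness, and stabilization in a chemotaxis system with density-suppressed motility and nutrient consumption. *Comm. Partial Differential Equations* 47 (2022).

[12] H.-Y. Jin, Z.-A. Wang: Critical mass on the Keller–Segel system with signal-dependent motility. *Proc. Amer. Math. Soc.* 148 (2020).

[13] E. F. Keller, L. A. Segel: Model for chemotaxis. *J. Theoret. Biol.* 30 (1971).

[14] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva: *Linear and Quasi-linear Equations of Parabolic Type.* Amer. Math. Soc., 1968.

[15] G. M. Lieberman: *Second Order Parabolic Differential Equations.* World Scientific, 1996.

[16] F. Merle, H. Zaag: Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$. *Duke Math. J.* 86 (1997).

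[17] T. Nagai, T. Senba: Global existence and blow-up of radial solutions to a parabolic–elliptic system of chemotaxis. *Adv. Math. Sci. Appl.* 8 (1998).

[18] Y. Tao, M. Winkler: A switch in dimension dependence of critical blow-up exponents in a Keller–Segel system involving indirect signal production. arXiv preprint, November 2024.

[19] S. I. Pohozaev: Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$. *Soviet Math. Dokl.* 6 (1965).

[20] C. Yoon, Y.-J. Kim: Global existence and aggregation in a Keller–Segel model with Fokker–Planck diffusion. *Acta Appl. Math.* 149 (2017).

[21] Z. Zeng, Y. Li: Critical blow-up curve in a two-species chemotaxis system with two chemicals involving flux-limitation. arXiv:2601.05008.

[22] Y. Zhou, C. Liu: Boundedness and blow-up for a quasilinear Keller–Segel system with flux limitation and indirect signal production. arXiv:2607.07130.
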